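# Maximal mass of vector boson stars with a strong quartic self-interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong-coupling limit of spherical boson stars (BSs) in the Einstein-Proca theory with mass $\mu$ and repulsive self-interaction $\lambda(A^\mu\bar A_\mu)^2/4$. A numerical fit by Minamitsuji suggested that the maximal mass and Noether charge grow like $\sqrt\lambda\ln\lambda$. We prove that the logarithm is absent and identify the exact leading coefficients. At large coupling, nodeless stars exist for every subcritical central amplitude. Each consists of a small flat-spacetime core inside a fluid star with the equation of state of scalar BSs. The core limits the central density of the fluid. As a result $M_{\max}\sim c_M\sqrt\lambda\,M_{pl}^3/\mu^2$, where $c_M$ is strictly smaller than the scalar coefficient.

## I. Introduction

Gravitational-wave observations [1] make it possible to test whether compact objects other than black holes and neutron stars exist. BSs [2] are among the simplest candidates, and their maximal mass determines which signals they could produce. For a free scalar field it is of order $M_{pl}^2/\mu$, where $M_{pl}=G^{-1/2}$. Colpi, Shapiro and Wasserman [3] found that a strong quartic interaction makes the star behave as a perfect fluid. This raises the maximal mass to $c_\phi\sqrt\lambda M_{pl}^3/\mu^2$, with $c_\phi\simeq0.062$ in our normalization.

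Vector BSs were constructed in Ref. [4], and with self-interactions in Refs. [5,6]. For $\lambda>0$, Minamitsuji [6] found a critical central amplitude at which the solutions end. Fitting data at moderate values of

$$\Lambda:=\frac{\lambda M_{pl}^2}{8\pi\mu^2},$$

he concluded that the maximal ADM mass $M_{\max}$ and charge $\mu Q_{\max}$ are of order $\sqrt\lambda M_{pl}^3\mu^{-2}\ln(\lambda M_{pl}^2/\mu^2)$. Later work treated other potentials [7,8], the breakdown of hyperbolicity [9], mixed stars [10] and the nonrelativistic limit [11]. To our knowledge the fit has been neither derived nor corrected.

We settle the question analytically. Let $f$ be the central amplitude in units of the critical one. By a *star* we mean a regular, asymptotically flat, spherical solution with $0<f<1$ whose radial component has no node. This is the class studied in Ref. [6].

**Theorem.** There is a continuous nondecreasing function $\mathcal W:[0,1]\to[1,3/2]$, defined in Sec. II D, with $\mathcal W(0)=1$ and $\mathcal W(f)>1$ for $f>0$. Let $\mathcal M$ and $\mathcal Q$ be the fluid mass and particle number defined in Sec. II F.

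1. For all sufficiently large $\Lambda$, a star exists for every $f\in(0,1)$.
2. As $\Lambda\to\infty$, uniformly over all stars,
$$M=\frac{M_{pl}^2}{\mu}\sqrt\Lambda\,\big[\mathcal M(\mathcal W(f))+o(1)\big],\qquad \mu Q=\frac{M_{pl}^2}{\mu}\sqrt\Lambda\,\big[\mathcal Q(\mathcal W(f))+o(1)\big].$$
3. With $W_c:=\mathcal W(1)$, the suprema over all stars obey
$$\lim_{\Lambda\to\infty}\frac{\mu^2M_{\max}}{\sqrt\lambda M_{pl}^3}=c_M:=\frac{\mathcal M(W_c)}{\sqrt{8\pi}},\qquad \lim_{\Lambda\to\infty}\frac{\mu^3Q_{\max}}{\sqrt\lambda M_{pl}^3}=\frac{\mathcal Q(W_c)}{\sqrt{8\pi}},$$
and $0<c_M<c_\phi$.

The idea of a fluid limit is due to Ref. [3]. Shooting was used to prove the existence of scalar BSs in Ref. [12], and comparing radial solutions at equal field values is a classical technique [13]. What is specific to the vector field is the core.

Section II sets up the equations and analyzes the two limiting problems. Section III proves the theorem, and Sec. IV concludes.

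## II. Vector boson star solutions

### A. Theory and ansatz

We take $\lambda>0$ and

$$S_{\rm EP}=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi G}-\frac14F^{\mu\nu}\bar F_{\mu\nu}-\frac{\mu^2}{2}A^\mu\bar A_\mu-\frac\lambda4(A^\mu\bar A_\mu)^2\right],$$

$$ds^2=-\alpha^2dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad N=1-\frac{2m}{r},\qquad A=e^{-i\omega t}(a_0dt+ia_1dr).$$

We measure lengths in units of $1/\mu$ and $A_\mu$ in units of $\mu/\sqrt\lambda$, and set $\alpha(0)=1$. The Einstein equations then read $G_{\mu\nu}=\epsilon T_{\mu\nu}$ with $\epsilon=1/\Lambda$.

A dot denotes the derivative with respect to proper distance $l$, so $\dot r=\sqrt N$. Define

$$u=\sqrt N a_1,\quad v=-\frac{a_0}{\alpha},\quad w=\frac\omega\alpha,\quad W=w^2,\quad z=1+u^2-v^2,\quad h=\frac{\dot r}{r},\quad a=\frac{\dot\alpha}{\alpha}.$$

With $E=(\omega u-\dot a_0)/\alpha$ the electric field, the ADM mass and Noether charge are

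$$M=\frac{M_{pl}^2}{\mu}\,m(\infty),\qquad \mu Q=\frac{M_{pl}^2}{\mu}\,\frac\epsilon2\int_0^\infty r^2uE\,dl .$$

### B. Evolution equations

The Proca equations are

$$wE=zu,\qquad (r^2E)^{\displaystyle\cdot}=r^2zv,\qquad(\alpha v)^{\displaystyle\cdot}=\alpha(E-wu).\tag{1}$$

With $V=(z^2-1)/4$, the density and the radial and tangential pressures are

$$\rho=\tfrac12E^2+zv^2+V,\qquad p=-\tfrac12E^2+zu^2-V,\qquad p_\perp=\tfrac12E^2-V.$$

Thus $S:=\rho+p+2p_\perp=E^2+2zv^2+\frac12(z-1)^2$. The Einstein equations are

$$\frac{dm}{dr}=\frac\epsilon2r^2\rho,\qquad \frac{d\ln\alpha}{dr}=\frac{m+\epsilon r^3p/2}{r^2N},\tag{2}$$

or, in terms of proper distance,

$$\dot a=\frac\epsilon2S-a^2-2ah,\qquad \dot h=ah-h^2-\frac\epsilon2z(u^2+v^2),\qquad h^2+2ah=\frac1{r^2}+\epsilon p.\tag{3}$$

The system is regular where $r>0$ and $z>0$, and we always work in this domain. There $(r^2\dot\alpha)^{\displaystyle\cdot}=\epsilon r^2\alpha S/2>0$, so $a>0$ and $W$ decreases. By (3), $hw$ and $\dot r/\alpha$ also decrease, and $a^2\le\epsilon\sup S/2$ while $h>0$.

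We introduce

$$y=r^2E,\quad \zeta=\frac zW,\quad\theta=\frac{wv}{u},\quad k=\frac{2u^2}{z},\quad\eta=\frac{k}{1+k},\quad \Pi=1-4p=z^2[1-k(2-\zeta)].$$

Equations (1) give

$$\dot y=\theta y,\qquad \dot v=-wu(1-\zeta)-av,\tag{4a}$$

$$\frac{\dot z}{z}=\eta[(2-\zeta)\theta-2h]-\frac{2a(z-1)}{z+2u^2},\tag{4b}$$

$$\dot\theta=z-W-\theta^2+\Big(2h-a+\frac{\dot z}{z}\Big)\theta,\tag{4c}$$

$$\dot u=[1-\eta(2-\zeta)]wv-2(1-\eta)hu-\frac{au(2+2u^2-z)}{z+2u^2},\tag{4d}$$

$$\dot\Pi=4az(u^2+v^2)+8hzu^2(1-\zeta).\tag{4e}$$

### C. Boundary conditions

At the center $u=0$, $v=f$ and $W=W_0$. For $0<f<1$, integrating (1) and (2) from the center gives a contraction. The regular solution is therefore unique and depends continuously on the parameters. It has $u\simeq\sqrt{W_0}\,fl/3$.

A star has $u>0$ and $N>0$ for all $r>0$. At infinity, $u,v\to0$, while $m$ and $\alpha$ converge. No nodeless solution has $f>1$: by $\dot y=\theta y$ the sign of $z$ cannot change where $u>0$, whereas $z(0)=1-f^2$ and $z(\infty)=1$.

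On an initial interval where $u>0$, $h>0$ and $\zeta\le1$, Eq. (4e) shows that $\Pi$ increases from $z(0)^2$. Hence on this interval

$$z\ge\sqrt\Pi,\qquad k\le\frac1{2-\zeta}\le1,\qquad\eta(2-\zeta)\le\frac23,\qquad z\le2,\qquad |v|\le1.\tag{5}$$

We say that a solution *undershoots* if $u$ has a first zero and $h>0$ up to and including that point. It *escapes* if, before any zero of $u$, one of the following holds:

- (E1) $h<0$;
- (E2) $W<1$ and $v>0$;
- (E3) $W<2$, $0<h<1/4$, $z>W$ and $\theta>8h$.

Otherwise we call it *trapped*.

**Lemma 1.** Undershooting and escaping are disjoint open conditions. Every star is trapped. A trapped solution has $u>0$ and $h>0$ wherever it exists, and $v\le0$ wherever $W\le1$.

*Proof.* Zeros of $u$ are simple, so both conditions are open. We show that after (E2) or (E3), $v$ stays positive as long as $u,h>0$.

For (E2), note that $\dot v=u(1+u^2-W)/w>0$ at any point with $v=0$ and $W\le1$.

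Suppose (E3) holds at a point labeled 1. We may assume $W_1>1$, since otherwise (E2) follows at once. The quantity $\chi=v/w=\theta u/W$ increases while $z>W$. Suppose that $z=W$ first recurs at a point with $W\ge1$. Since $hw$ decreases, $h^2\le2h_1^2<1/8$ there. Since $u_1^2>W_1-1$,

$$\chi^2>\chi_1^2>16h_1^2(W_1-1)\ge8h^2(W-1).$$

At this point $u^2=W\chi^2+W-1$, so $4h^2u^2<\frac12(W+1)\chi^2\le\theta^2u^2$. Then (4b) gives

$$\dot\zeta=\eta(\theta-2h)+\frac{2a(1+2u^2)}{z+2u^2}>0,$$

a contradiction. So $z>W$ and $v>0$ persist as long as $W\ge1$, and (E2) applies afterwards.

It follows that $y$ increases after (E2) or (E3), which excludes undershooting. It also excludes a star, because $\alpha v$ would eventually be positive and increasing.

Finally, $u$ and $h$ cannot vanish together: $p=(1-z^2)/4\ge0$ at $u=0$, which contradicts the constraint in (3). If $h$ vanishes first, then $\dot h<0$ and (E1) follows. The last assertion follows from (E2). ∎

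### D. Core solutions in flat spacetime

Set $b=1/W_0\in[0,1]$ and $x=\sqrt{W_0}\,l$. For $\epsilon=0$ we have $\zeta=bz$, and (1) becomes

$$\frac{de}{dx}=zv-\frac{2e}{x},\qquad\frac{dv}{dx}=-u(1-\zeta),\qquad e:=zu.\tag{6}$$

Let $\tau=xv/u$, $\gamma=\tau(2-\zeta)-2$ and $D=x\,d/dx$. Then $De=(\tau-2)e$, and

$$D\tau=\tau(3-\tau)-x^2(1-\zeta)+\tau\eta\gamma,\qquad D\ln k=2(\tau-2)-3\eta\gamma,\qquad D\zeta=\zeta\eta\gamma.\tag{7}$$

The equations are singular at the center when $f=1$, so this case needs a separate construction.

**Lemma 2.** For each $b\in[0,1]$ there is a *critical solution* of (6) to which the regular solutions converge, uniformly on compact $x$-intervals of existence, as $(f,b',\epsilon)\to(1,b,0)$. It has $(\tau,\eta)\to(5,1/4)$ as $x\to0$.

*Proof.* Consider $0<x\le1/2$. As long as $u,v,h>0$ and $\zeta\le1$, Eqs. (3) and (5) give $\alpha=1+O(\epsilon)$, $hl=1+O(\epsilon)$ and $a=O(\epsilon l)$. Using $z+2u^2\ge4u^2$ in (4d),

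$$\frac{v}{3\alpha}-(2+o(1))\frac ux-O(\epsilon)\frac xu\le\frac{du}{dx}\le1.$$

Thus $u\le x$, $v\ge7/8-o(1)$ and $z\le1/2+o(1)$. At $u=x/12$ the lower bound exceeds $1/12$, so $u\ge x/12$. The assumed inequalities therefore persist up to $x=1/2$.

By compactness, subsequences converge to solutions of (6) with

$$x/12\le u\le x,\qquad 1-x^2/2\le v\le1,\qquad 2u^2\le z\le2x^2 .$$

It remains to show that the limit is unique. As $x\to0$, $\tau$ and $k$ are bounded above and away from zero, with $\tau\ge1-O(x^2)$ and $\eta\le1/3+O(x^2)$. Up to $O(x^2)$,

$$D\ln\tau=3-\tau+2\eta(\tau-1),\qquad D\ln k=2(\tau-2)-6\eta(\tau-1).$$

The first expression is nondecreasing in $\eta$, and the second in $\tau$. A bounded differentiable function of $\ln x$ approaches its upper limit along a sequence on which its derivative tends to zero. Hence both expressions are nonnegative at the upper limits $(\tau^+,\eta^+)$. Three times the first plus the second gives $\tau^+\le5$, and then the second gives $\eta^+\le1/4$. The lower limits satisfy the reverse inequalities. So $(\tau,\eta)\to(5,1/4)$.

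Since $z=2x^2/[2x^2+k(\tau^2-x^2)]$, Eqs. (7) close on $d=(\tau-5,\eta-1/4)$:

$$Dd=Jd+gx^2+O(|d|^2+x^4),\qquad J=\begin{pmatrix}-5/2&40\\3/32&-9/2\end{pmatrix},\qquad g=\begin{pmatrix}-1-3b/2\\27b/160\end{pmatrix}.\tag{8}$$

Both eigenvalues of $J$ are negative. The difference of two such solutions therefore decays exponentially in $\ln x$, in a suitable norm. As it is bounded for $\ln x\to-\infty$, it vanishes. Ordinary continuous dependence extends the convergence beyond $x=1/2$. ∎

We assign $f=1$ to the critical solution. A diagonal argument shows that the solutions of (6) then depend continuously on $(f,b)\in(0,1]\times[0,1]$. By (5), each is of exactly one of three types:

- **U**: $u$ reaches zero while $\zeta<1$;
- **O**: $\zeta$ reaches 1 while $u>0$;
- **C** (a *core*): $u>0$ and $\zeta<1$ for all $x>0$.

**Lemma 3.** Types U and O are open conditions. Type O has $W<2$ and $\tau>2$, and it eventually satisfies (E3). A core has $1<W<2$ and $\tau>2$, and it obeys $v\to0$ and $u^2\to W-1$ at infinity.

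*Proof.* Initially $\tau$ equals 3 or 5. We first show:

$(*)$ If $\tau$ reaches 2 while $\zeta<1$, then $\tau<2$ and $x(1-\zeta)$ is nondecreasing for as long as $v>0$ and $\zeta<1$.

At $\tau=2$ we have $D\tau=2-B$, where $B=x(1-\zeta)(x-4\eta/x)$. For $0<\tau\le2$, Eqs. (5) and (7) give $D\zeta\le1-\zeta$ and

$$D\ln k=(\tau-2)(2-3\eta)-3\eta\tau(1-\zeta)<0.$$

So $x(1-\zeta)$ is nondecreasing, and $B$ increases when it is positive. At the first contact $B\ge2$. Equality would make $\tau=2$ a strict local maximum, so $B>2$. Hence $\tau$ drops below 2 and cannot return. This proves $(*)$.

*Type U.* The zero of $u$ is simple, so this type is open.

*Type O.* At the first point with $\zeta=1$ we have $D\zeta=\eta(\tau-2)\ge0$. Equality would give $D^2\zeta=2\eta>0$, which is impossible at a first contact. So $\tau>2$ and the crossing is transversal. By $(*)$, $\tau>2$ held earlier as well. At the crossing, $\Pi>0$ and $u^2>W-1$ give $W<2$.

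The region $\zeta>1$, $\tau>2$ is invariant. Indeed, at $\tau=2$ we have $x=2u/v>2$, so $D\tau=2+(\zeta-1)(x^2-4\eta)>0$. In this region $v$ increases and $\zeta<2$, so $u^2\le v^2+3$. The solution is thus global and $\tau\to\infty$, which gives (E3).

*Type C.* Here $v$ is strictly decreasing. If it became negative, $x^2e$ would reach zero, so $v>0$. If $\tau$ reached 2, then $(*)$ would give $x^2(1-\zeta)\to\infty$, and (7) would drive $\tau$ negative. So $\tau>2$.

Now $e$ increases, $v$ decreases, and both are bounded. By (6) their limits satisfy $\zeta=1$ and $v=0$. Hence $u^2\to W-1>0$ and $\Pi\to W(2-W)>0$. ∎

**Lemma 4.** If $(f_1,b_1)$ is a core, $f_2\ge f_1$ and $b_2>b_1$, then $(f_2,b_2)$ is of type O.

*Proof.* Suppose not. Choose $X$ with $b_2z_1(X)>1$. Solution 2 is of type U or C, so it reaches values $v<v_1(X)$ while $u>0$ and $\zeta<1$.

By continuity we may perturb the amplitudes so that $f_1<f_2<1$ while keeping these properties. We also keep $u_1,v_1>0$ and $\zeta_1<1$ on $(0,X]$, and $\tau_1(X)>2$. By $(*)$, $\tau_1>2$ on $(0,X]$.

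The ratio $R=e/v$ obeys

$$\frac{dR}{dx}=z+\frac{R^2}{z}-bR^2-\frac{2R}{x},\qquad z-1=v^2\Big(\frac{R^2}{z^2}-1\Big).$$

The second relation determines $z(R,v)>0$, and

$$\frac{\partial}{\partial v}\Big(z+\frac{R^2}{z}\Big)=-\frac{2(z-1)^2}{v^3(1+k)}\le0.$$

Near the center $R\simeq(1-f^2)x/3$, so $R_2<R_1$. Since $b_2>b_1$, this persists as long as $v_2\ge v_1$ at equal $x$.

Now regard $x_i$ and $e_i$ as functions of $v$, decreasing from $f_1$ to $v_1(X)$. Initially $x_2>x_1$ and $e_2>e_1$. We have

$$-\frac{de}{dv}=\frac{zv-2e/x}{u(1-bz)}.$$

At a point where $e_2=e_1$ and $x_2\ge x_1$, the two solutions share $u$ and $z$. The numerator is positive for solution 1, because $\tau_1>2$. The slope is therefore strictly larger for solution 2. So $e_2>e_1$ persists as long as $x_2\ge x_1$.

At a first point with $x_2=x_1$, the inequality $R_2<R_1$ would give $e_2<e_1$. Hence both inequalities hold down to $v_1(X)$. At fixed $v$, $z$ increases with $e$. So $b_2z_2>b_2z_1(X)>1$, a contradiction. ∎

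By Lemma 3, $b\le1/2$ gives type U. The value $b=1$ gives type O, since there is no core and $v$ cannot vanish while $z<1$. Openness yields a core at some $b(f)\in(1/2,1)$.

By Lemma 4, $b(f)$ is unique and nonincreasing in $f$. Solutions are of type O for $b>b(f)$, and by uniqueness of type U for $b<b(f)$. Openness then makes $b(f)$ continuous on $(0,1]$.

For fixed $b<1$ and $f\to0$, $u/f$ tends to a multiple of the spherical Bessel function $j_1(\sqrt{1-b}\,x)$, which has a simple zero. Thus $b(f)\to1$. We define

$$\mathcal W(f):=1/b(f),\qquad\mathcal W(0):=1 .$$

### E. Bound at the critical amplitude

**Lemma 5.** $W_c\le3/2$.

*Proof.* It suffices to show that the critical solution with $b=2/3$ is not of type O. Suppose it is. Then $\zeta$ increases from 0 to 1, with $\tau>2$ and $\gamma>0$. We prove that, for $0<\zeta<1$,

$$\tau<\bar\tau:=5-\zeta-2\zeta^2,\qquad\eta<\bar\eta:=\frac{5+3\zeta}{20}.\tag{9}$$

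This gives $\tau\le2$ at $\zeta=1$, contradicting Lemma 3.

Equation (8) gives $d=(2-J)^{-1}gx^2+O(x^4)$. To this order $\tau=5-x^2/3$, $\eta=1/4+x^2/80$ and $\zeta=4x^2/25$. So (9) holds near the center.

*Contact with $\eta=\bar\eta$ and $\tau\le\bar\tau$.* Since $(\tau-2)/\gamma$ increases with $\tau$,

$$\frac{D(\eta-\bar\eta)}{\eta(1-\eta)\gamma}\le\frac{2(3+2\zeta)}{8+\zeta-2\zeta^2}-3\bar\eta-\frac{\zeta}{5-\zeta}=-\frac{\zeta(195-92\zeta-109\zeta^2+18\zeta^3)}{20(5-\zeta)(8+\zeta-2\zeta^2)}<0.$$

The cubic decreases to the value 12 at $\zeta=1$.

*Contact with $\tau=\bar\tau$ and $\eta\le\bar\eta$.* Put $c=4/3-2\zeta$ and $\Delta=\eta\zeta+(1-\eta)c$. The definition of $z$ gives $x^2=\tau^2\eta\zeta/\Delta$. Hence $\Delta>0$, and

$$D(\tau-\bar\tau)=F(\eta):=\tau(3-\tau)+\eta\gamma(5+2\zeta^2)-\tau^2(1-\zeta)\frac{\eta\zeta}{\Delta}.$$

It is enough to show $F(\bar\eta)<0$. To see this, note that $\partial_\eta(\eta\zeta/\Delta)=\zeta c/\Delta^2$, and consider three cases.

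- If $c\le0$, then $F$ increases with $\eta$.
- If $0<c\le\zeta$, then $\tau>3$ and $\Delta$ is nondecreasing in $\eta$, so $F/\eta$ increases.
- If $c>\zeta$, then $\Delta\ge(\zeta+c)/2\ge\sqrt{\zeta c}$. So $\partial_\eta F\ge\tau\gamma-\tau^2(1-\zeta)=\tau(\tau-2)>0$.

At $\eta=\bar\eta$ we have $20\Delta=(1-\zeta)(20-9\zeta)$, and

$$F(\bar\eta)=-\frac{\zeta P(\zeta)}{20(20-9\zeta)},$$

$$P=800-1935\zeta+880\zeta^2+827\zeta^3-498\zeta^4+18\zeta^5+108\zeta^6 .$$

On $[0,1]$, $P''\ge1760+4962\zeta-5976\zeta^2>0$. Moreover $P(0.7)>56$ and $-41<P'(0.7)<0$. So $P>0$ on $[0,1]$, and neither contact can occur. ∎

### F. Comparison with the Einstein-scalar theory

The strong-coupling fluid of Ref. [3] has

$$\rho=\tfrac14(W-1)(3W+1),\qquad p=\tfrac14(W-1)^2,\qquad n:=\rho+p=W(W-1).\tag{10}$$

In this subsection the radius is $s=\sqrt\epsilon\,r$, the mass $m$ is rescaled in the same way, and a prime denotes $d/ds$. The Tolman-Oppenheimer-Volkoff equations are

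$$m'=\tfrac12s^2\rho,\qquad sW'=-2qW,\qquad q:=\frac{m/s+s^2p/2}{N}.\tag{11}$$

They have a unique regular solution for each central value $W_0>1$ [14]. Its surface $s_R$ is the point where $W=1$. We define

$$\mathcal M(W_0)=m(s_R),\qquad\mathcal Q(W_0)=\frac12\int_0^{s_R}\frac{s^2(W-1)\sqrt W}{\sqrt N}\,ds .$$

The scalar coefficient of Ref. [3] is $c_\phi=\sup\mathcal M/\sqrt{8\pi}$.

**Lemma 6.** The radius $s_R$ is bounded, and $q\le\ln(W_0/W)$. Both $\mathcal M$ and $\mathcal Q$ tend to zero as $W_0\to1$, and both have positive derivative for $1<W_0\le3/2$.

*Proof.* Equations (11) give

$$Nsq'=\tfrac12s^2(\rho+3p+qn)-qN(1+2q).\tag{12}$$

Let $Y=3m/s-s^2\rho/2\ge0$. Then

$$3qN=Y+\tfrac12s^2(\rho+3p),\qquad sY'=-Y+\tfrac12s^2qW(3W-1).\tag{13}$$

Since $\rho-3p=W-1$, Eqs. (12) and (13) imply $sq'\le2q$ whenever $Y\ge Y_1:=s^2q(W-1)/6$.

Near the center, $Y\simeq s^2qW(3W-1)/10>Y_1$. At a first equality we would have $sY_1'\le4Y_1<sY'$, which is impossible. So $sq'\le2q$ throughout, and integration gives $q\le\ln(W_0/W)$. In particular $N=(1+s^2p)/(1+2q)$ stays away from zero.

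If $2s\le s_R$, integrating $W'\le-2m/s^2$ over $[s,2s]$ gives $W(s)-1\ge m(s)/s\ge s^2(W(s)-1)/6$. Hence $s_R\le2\sqrt6$, and $\mathcal M,\mathcal Q\to0$ as $W_0\to1$.

Now let $W_0\le3/2$ and $\xi=\partial m/\partial W_0$ at fixed $s$. Linearizing (11), with $\sigma=\alpha/\sqrt N$ and $\sigma'/\sigma=sn/(2N)$, gives

$$\mathcal L\xi:=(\mathcal A\xi')'+\frac{\sigma(1+2q)}{s^2N}\,\xi=0,\qquad\mathcal A=\frac{2\sigma}{s^2W(3W-1)}.$$

Take the test function $\xi_0=s^3\Gamma$, with $\Gamma=(W-1)(2W^2+W+1)/4$. It satisfies

$$\mathcal A\xi_0'=2\sigma\left[\frac{3\Gamma}{W(3W-1)}-Wq\right].$$

Using (12),

$$\frac{sN}{2\sigma}\mathcal L\xi_0=\frac{s^2(W-1)^2(2+2W-3W^2)}{4(3W-1)}+s^2q(\Gamma-Wn)+WqN\left[-2+4q+\frac{6\Gamma(6W-1)}{W^2(3W-1)^2}\right].$$

We bound the three terms in turn.

- We have $(W-1)(2+2W-3W^2)\le1/16$, and (13) gives $s^2\le12qN/[(W-1)(3W-1)]$. So the first term is at most $3WqN/64$.
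- The second term is nonpositive.
- Put $\delta=1-1/W$. Then $4q\le4\ln\frac32-4\delta-2\delta^2$. Also
$$5(3W-1)^2-(2W^2+W+1)(6W-1)=(W-1)(29W-12W^2-6)\ge0,$$
so the last fraction in the bracket is at most $\frac{15}2\delta(1-\delta)$.

The sum, divided by $WqN$, is therefore at most

$$-2+\tfrac3{64}+4\ln\tfrac32+\tfrac72\delta-\tfrac{19}2\delta^2<-2+0.047+1.622+0.323<0 .$$

The Wronskian $\mathcal A(\xi_0\xi'-\xi\xi_0')$ vanishes at the center and increases while $\xi>0$. So $\xi/\xi_0$ increases, and $\xi>0$ on $(0,s_R)$. At $s_R$ we have $\xi_0=0$ and $\xi_0'<0$, so positivity of the Wronskian gives $\xi(s_R)>0$.

Since $\rho(s_R)=0$, we have $d\mathcal M/dW_0=\xi(s_R)>0$. The fluid has number density $(W-1)\sqrt W$ and chemical potential $\sqrt W$. The first law for equilibrium sequences [15], $d\mathcal M=\sqrt{N(s_R)}\,d\mathcal Q$, gives the claim for $\mathcal Q$. ∎

## III. Properties of vector boson stars

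### A. ADM mass and Noether charge

Take any sequence of trapped solutions with $\epsilon\to0$ and $f\to f_\infty\in[0,1]$. We show that its members are eventually stars, and that their rescaled mass and charge tend to $\mathcal M(\mathcal W(f_\infty))$ and $\mathcal Q(\mathcal W(f_\infty))$. Below, $c$ and $C$ are positive constants independent of the member. Let $l_*\le\infty$ be the point where $W=1$; a subscript $*$ denotes values there.

**Step 1: the core.** Solutions with $W_0\le1$ satisfy (E2). So we may pass to a subsequence with $1/W_0\to b\in[0,1]$.

Suppose $f_\infty>0$. By continuous dependence and Lemmas 2 and 3, the solutions would undershoot if $b<b(f_\infty)$ and escape if $b>b(f_\infty)$. If $f_\infty=0$ and $b<1$, the Bessel limit above shows that they would undershoot.

Hence $W_0\to\mathcal W(f_\infty)$. On bounded intervals the solutions converge to the core, or to zero if $f_\infty=0$.

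**Step 2: local equilibrium.** Choose $L$ so that this limit has $v<1/2$ for $l\ge L$. Suppose $l_n\to\infty$, $l_n\le l_*$, and $|v|\le1/2$, $u\le2$ on $[L,l_n]$. We claim that at $l_n$

$$v\to0,\qquad u^2-(W-1)\to0.\tag{14}$$

Since $S$ is bounded, $a\to0$. Since $hw$ decreases and $h\simeq1/l$ in the core, $h\to0$ near $l_n$. After translating $l_n$ to zero, a subsequence converges to a solution of

$$\dot e=wzv,\qquad\dot v=-wu(1-\zeta),\qquad e=zu,$$

with constant $W\in[1,2)$. For this system $\Pi$ is conserved and $\dot\zeta=\zeta\eta(2-\zeta)\theta$. The limit is bounded, with $z\ge3/4$, on $(-\infty,0]$. It has $u\ge0$ on its whole interval of existence.

A point with $z>W$ and $v\ge0$ would lead to (E3) for the approximating solutions. If $z>W$ and $v<0$, both inequalities persist backwards and $e$ is unbounded. So $z\le W$, and $v$ is nonincreasing, on $(-\infty,0]$. A point with $v>0$ would then make $e$ negative in the past.

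Suppose $v(0)<0$. The solution then tends in the past to the equilibrium $z=W$, $v=0$, so $\Pi=W(2-W)>0$. In the future $\zeta\le1$ and $z\ge\sqrt\Pi$ persist, and $u$ crosses zero. This is impossible.

So $v\equiv0$ on $(-\infty,0]$, and either $u^2\equiv W-1$ or $u\equiv0$. If $u\equiv0$ and $W>1$, Eq. (4c) gives $\dot\theta\le-c-\theta^2/2$ for the approximating solutions on arbitrarily long intervals. This is impossible because $\theta$ is finite. This proves (14).

A first exit from the region $|v|\le1/2$, $u\le2$ after $L$ would occur at points $l_n\to\infty$, by Step 1, and would contradict (14). So the fields are uniformly bounded up to $l_*$, and (14) holds along every sequence $l_n\to\infty$ with $l_n\le l_*$.

**Step 3: the exterior.** Let $\epsilon\le1$. At any point of a trapped solution with $W\le2$, $a\le1$, $E\le1/20$ and $-1/4\le v<0$,

$$|v|\le10E.\tag{15}$$

Suppose instead that $v_1<-10E_1$ at such a point. On the following unit interval, while $v<0$, the field $E$ decreases and the bounds $u\le2E$, $v\ge-1/2$, $z\ge3/4$ and $a\le1$ persist. The last equation of (1) gives $v\le v_1/3+E_1\le-7E_1/3$. Then $\dot E\le-7E_1/4$, so $E$ vanishes within the interval. This contradicts Lemma 1.

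Now suppose that $l_*$ is finite, $N_*\ge c$, and $E_*$, $v_*$ and $\epsilon r_*^2E_*^2$ tend to zero. Beyond $l_*$ we have $v\le0$, so $E\le E_*r_*^2/r^2$. By continuity (15) persists, and the solution exists for all $l$. Moreover $|\rho|+|p|+uE\le CE^2$. By (2),

$$|m-m_*|\le C\epsilon r_*^3E_*^2,\qquad N\ge c,\qquad\epsilon\int_{l_*}^\infty r^2uE\,dl\le C\epsilon r_*^3E_*^2.\tag{16}$$

Hence $r\to\infty$, the functions $m$ and $\alpha$ converge, and $u,v\to0$. The solution is a star.

**Step 4: the case $f_\infty>0$.** Up to $l_*$ we have $\dot r\le\alpha\le\sqrt2$. So any fixed $s=\sqrt\epsilon\,r>0$ corresponds to $l\to\infty$. By (14), $\rho$ and $p$ approach the expressions (10), and $uE$ approaches $(W-1)\sqrt W$.

The sources are uniformly bounded. On bounded $s$-intervals where $N$ stays away from zero, (2) therefore makes $W$ and $\sqrt\epsilon\,m$ equicontinuous. Every limit solves (11) with central value $\mathcal W(f_\infty)$.

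That solution is unique, has $N$ bounded below, and crosses $W=1$ transversally. So $l_*$ is finite, $\sqrt\epsilon\,r_*\to s_R$ and $N_*\ge c$. The rescaled interior mass and charge tend to $\mathcal M$ and $\mathcal Q$.

By (14), $E_*,v_*\to0$. Step 3 applies, and the exterior contributes $o(\epsilon^{-1/2})$.

**Step 5: the case $f_\infty=0$.** Here we must exclude dilute stars that are very large and heavy. By Steps 1 and 2, up to $l_*$ we have $u,v\to0$ and $\alpha,W\to1$ uniformly. Hence

$$E=(1+o(1))u,\qquad S=(1+o(1))(u^2+2v^2),\qquad\rho=(1+o(1))(u^2+v^2/2).$$

Let $K=r^2\dot\alpha$, so that $\dot K=\epsilon r^2\alpha S/2$. Then $0\le m\le2K$ and $h\le1/r$. We work on the initial interval within $l\le l_*$ where $N\ge1/4$.

For $\theta>0$, Eqs. (4b) and (4c) give

$$r(r\theta)^{\displaystyle\cdot}\le r^2(z-W)+3r\theta-(1-o(1))(r\theta)^2.$$

At $r\theta=9$, the failure of (E3) means that $z\le W$ or $r\le4$. In either case the right side is negative. Since $r\theta=3$ at the center, $r\theta<9$ throughout.

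Thus $d\ln y/d\ln r\le18$. Integrating $\dot K$ over $[r/4,r/2]$ gives

$$\epsilon r^3E(r)^2\le CK(r/2).\tag{17}$$

For $r\ge1$, the bound $r\theta<9$ and (15) give $|v|\le CE$. So (17) implies $K(r)\le CK(r/2)$ for $r\ge2$. Integrating $\dot\alpha=K/r^2$ over $[r/2,r]$ then gives

$$K(r)\le CK(r/2)\le Cr\,[W(r/2)-1]\qquad(r\ge2).\tag{18}$$

For $r\le2$ we have $K\le C\epsilon r^3$. Hence $K/r\to0$ and $N\to1$ uniformly, so these estimates hold all the way to $l_*$.

Since now $a\le1/r$, Eq. (4c) gives $\dot\theta\le z-W-\theta^2/4+C/r^2$. As $\theta$ stays finite on $[r/4,r/2]$, we must have $W-z\le C/r^2$ somewhere on that interval. Using $z\le1+u^2$ and (17),

$$W(r/2)-1\le\frac C{r^2}+\frac{CK(r/2)}{\epsilon r^3}.$$

Together with (18), this gives $K(r)\le C/r$ whenever $r\ge C_1/\sqrt\epsilon$, for a fixed large $C_1$. Since $K$ is positive and increasing, $l_*$ is finite.

For smaller $r$ we use (18) directly. In all cases

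$$\sqrt\epsilon\,K_*\le C(W_0-1+\epsilon)\to0 .$$

By (17), $\epsilon r_*^2E_*^2\le CK_*/r_*\to0$, so Step 3 applies. The solution is a star, and both $m(\infty)$ and $\epsilon\int r^2uE\,dl$ are at most $CK_*=o(\epsilon^{-1/2})$.

Steps 1–5 apply to every sequence, and $\mathcal M\circ\mathcal W$ and $\mathcal Q\circ\mathcal W$ are continuous on $[0,1]$. So for small $\epsilon$ all trapped solutions are stars, and the limits are uniform. Since every star is trapped, this proves part 2 of the theorem.

### B. Maximal ADM mass and Noether charge

For small $\epsilon$, the solution with $W_0=2$ undershoots for every $f\in(0,1)$, by the argument of Step 1. The solution with $W_0=1$ escapes. These are disjoint open conditions, so some intermediate $W_0$ is trapped and gives a star. This proves part 1.

By Lemmas 4–6, $\mathcal M\circ\mathcal W$ and $\mathcal Q\circ\mathcal W$ are nondecreasing on $[0,1]$. Parts 1 and 2 therefore give the limits in part 3, and these are approached as the amplitude tends to its critical value.

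Finally, $1<W_c\le3/2$, and $\mathcal M$ is still strictly increasing at $3/2$. Hence

$$0<c_M\le\frac{\mathcal M(3/2)}{\sqrt{8\pi}}<c_\phi .$$

This completes the proof of the theorem. ∎

### C. Compactness

A photon sphere requires $d\ln\alpha/d\ln r=1$. By (2) and Steps 4 and 5, this quantity converges uniformly in the interior to the fluid value $q$, or to zero. By (16), in the exterior it is at most its surface value plus $o(1)$. Lemmas 5 and 6 then give

$$\frac{d\ln\alpha}{d\ln r}\le\ln\tfrac32+o(1)<1 .$$

So at sufficiently strong coupling no star has a photon sphere. This conclusion does not depend on a definition of the stellar radius.

## IV. Conclusion

The maximal mass and charge of nodeless vector BSs with a repulsive quartic interaction grow as $\sqrt\lambda M_{pl}^3/\mu^2$. The logarithmic enhancement fitted in Ref. [6] does not persist at large coupling. The observation made there that the maximum is approached at the critical amplitude is confirmed at leading order.

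Vector and scalar stars have the same fluid limit, but the radial vector field must vanish at the center. The core that achieves this exists only for $W\le W_c\le3/2$. This cuts the fluid sequence off before its maximum, so strongly coupled vector stars have a strictly smaller maximal mass than scalar ones.

The coefficient $c_M$ is fixed exactly by the parameter-free problems (6) and (11); we have not evaluated it numerically. We also make no claim about stability. The coupling $\lambda>0$ has no standard ultraviolet completion, and perturbations have a ghost near the center when $f^2>1/3$ [9]. If one imposes $f^2\le1/3$, the theorem gives the same scaling law with $W_c$ replaced by $\mathcal W(1/\sqrt3)$.
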